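\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\Proof}{\noindent\textit{Proof.}\hspace{2mm}}
\newcommand{\Remark}{\noindent\textit{Remark.}\hspace{2mm}}
\newcommand{\qeda}{\hfill$\square$\medskip}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\CZ}{\mathcal Z}
\newcommand{\CE}{\mathcal E}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{\bf Univalent solutions of the $p$-Laplace system in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\small{\bf Abstract} We study the injective solutions $u:\Omega\subset\mathbb R^2\to\mathbb R^2$ of the system $\dv(|Du|^{p-2}Du)=0$, for any $1<p<\infty$. We prove that $u$ is affine as soon as $\Omega$ or $u(\Omega)$ is the whole plane. This follows from distortion estimates of Koebe and Heinz type, with constants which depend only on $p$.}

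\section{Introduction}

The theory of univalent harmonic mappings of the plane goes back to Rad\'o, Kneser and Lewy. Lewy \cite{Le} proved that the Jacobian of such a mapping does not vanish. Heinz \cite{He} showed that a harmonic homeomorphism of the unit disc $\D$ onto itself which fixes the origin satisfies
\begin{equation}\label{heinz}
|Du(0)|\geq c>0 ,
\end{equation}
and he derived from this inequality a quantitative form of Bernstein's theorem on minimal graphs. Later, Clunie and Sheil-Small \cite{CS} extended to harmonic mappings the growth and covering theorems of Koebe; see \cite{Du} for an account. A central fact in this theory is that the dilatation
\begin{equation}\label{dil}
\omega=\overline{u_{\bar z}}/u_z
\end{equation}
of a sense-preserving harmonic mapping is a bounded holomorphic function. For instance, if $u$ is defined in the whole plane, then $\omega$ is constant, and this is why entire univalent harmonic mappings are affine.

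When the Dirichlet integral is replaced by the $p$-energy $\int|Du|^p$, $1<p<\infty$, one obtains the coupled system
\begin{equation}\label{E}
\dv\left(|Du|^{p-2}\nabla u^j\right)=0,\quad j=1,2,\qquad |Du|^2=|\nabla u^1|^2+|\nabla u^2|^2 .
\end{equation}
The work on univalence beyond the Laplace equation has been concerned mainly with the theorems of Lewy and of Rad\'o--Kneser--Choquet. Linear uniformly elliptic equations were treated by Alessandrini and Nesi \cite{AN}, and pairs of uncoupled $p$-Laplace equations by Alessandrini and Sigalotti \cite{AS}. The results closest to ours are those of Iwaniec, Koski and Onninen \cite{IKO} and of Iwaniec and Onninen \cite{IO}. These authors discovered a minimum principle for the Jacobian of solutions of (\ref{E}), and used it to prove univalence when the boundary values parametrize a convex curve.

Here we take univalence as the hypothesis, and we impose no condition on the boundary, on the image or on the growth. By a {\it univalent solution} we mean an injective continuous weak solution $u\in W^{1,p}_{loc}(\Omega;\mathbb R^2)$ of (\ref{E}) in a domain $\Omega$ of $\mathbb R^2=\C$. The problem is to decide whether such a mapping obeys universal distortion bounds, and whether it has to be affine when its domain or its image is $\C$. To our knowledge neither question has been answered for any $p\neq2$.

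The classical argument is of no help, as the separable solutions of (\ref{E}) show. Indeed
\begin{equation}\label{exp}
u(x_1,x_2)=e^{\lambda x_1+ix_2},\qquad \lambda=(p-1)^{-1/2},
\end{equation}
is an entire solution with positive Jacobian, and its dilatation $\frac{\lambda-1}{\lambda+1}e^{-2ix_2}$ is not constant unless $p=2$. Nevertheless the Bernstein property holds for every $p$.\medskip

\noindent{\bf Theorem 1.} {\it Let $1<p<\infty$ and let $u$ be a univalent solution of (\ref{E}) in a domain $\Omega\subset\C$. If $\Omega=\C$ or $u(\Omega)=\C$, then $u$ is affine and $\Omega=u(\Omega)=\C$.}\medskip

This is a consequence of two local estimates. We put
$$d(z)=\dist(z,\C\setminus\Omega),\qquad d^*(z)=\dist(u(z),\C\setminus u(\Omega)),$$
the distance to the empty set being infinite, and $J=\det Du$. The first estimate corresponds to Bieberbach's bound for $f''/f'$.\medskip

\noindent{\bf Theorem 2.} {\it Let $1<p<\infty$. Any univalent solution $u$ of (\ref{E}) in $\Omega$ is a $C^\infty$ diffeomorphism onto its image, and there exists $C=C(p)$ such that
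\begin{equation}\label{bieb}
\left|Du(z)^{-1}D^2u(z)\right|\leq \frac{C}{d(z)}\qquad\forall z\in\Omega .
\end{equation}}

By integration we obtain the distortion theorem.\medskip

\noindent{\bf Corollary 1.} {\it There exists $C=C(p)$ such that any univalent solution of (\ref{E}) in $\D$ satisfies
$$(1-|z|)^{C}\leq\frac{|Du(z)|}{|Du(0)|}\leq(1-|z|)^{-C},\qquad (1-|z|)^{C}\leq\frac{J(z)}{J(0)}\leq(1-|z|)^{-C}.$$}

The second estimate contains a covering theorem of Koebe type, and the extension of (\ref{heinz}) to all $p$ and to arbitrary domains.\medskip

\noindent{\bf Theorem 3.} {\it Let $1<p<\infty$. There exists $C=C(p)$ such that any univalent solution of (\ref{E}) in a domain $\Omega\neq\C$ satisfies
\begin{equation}\label{cover}
C^{-1}\min_{|e|=1}|Du(z)e|\leq\frac{d^*(z)}{d(z)}\leq C\,|Du(z)|\qquad\forall z\in\Omega .
\end{equation}}

In the situations covered by \cite{IKO} and \cite{IO}, the non-vanishing of the Jacobian can also be deduced from those papers. We prove it directly, since we need it as well for the differential of a limit of univalent solutions. Our constants come from a compactness argument, and we do not determine their best values.

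The proofs have two ingredients. The first is an argument principle for the critical points of solutions with $J\geq0$. For scalar $p$-harmonic functions it follows from the quasiregularity of the complex gradient \cite{Ma}. For the system, we construct instead a family of exact $2$-forms which dominate the energy of the truncations of $\log|Du|$. The idea of dominating an energy by a Jacobian is Morrey's \cite{Mo}, and it is also the basis of Pankka's quasiregular curves \cite{Pa}. The second ingredient is topological: by injectivity, a fixed portion of the level set $\{|u|=1\}$ is mapped into a short arc, and this yields an energy estimate up to that portion.

The sections are the following: 1- Introduction. 2- The first order system. 3- Critical points. 4- The lower bound for the differential. 5- Distortion and rigidity.

\section{The first order system}

\subsection{Known results}

We write $z=x_1+ix_2$ and $u=u^1+iu^2$, so that $|Du|^2=2(|u_z|^2+|u_{\bar z}|^2)$ and $J=|u_z|^2-|u_{\bar z}|^2$. The letters $c$, $C$ denote positive constants which depend only on $p$. System (\ref{E}) is invariant under the similarities of the domain and of the target.

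By the results of Uhlenbeck \cite{Uh}, Tolksdorf \cite{To} and Acerbi and Fusco \cite{AF}, combined with Caccioppoli's inequality, there exists $\alpha_0=\alpha_0(p)>0$ such that any solution in a disc $B_R$ is locally $C^{1,\alpha_0}$ and satisfies
\begin{equation}\label{reg}
\sup_{B_{R/2}}|Du|+R^{\alpha_0}[Du]_{C^{\alpha_0}(B_{R/2})}\leq\frac CR\,\sup_{B_R}|u-\xi|\qquad\forall\xi\in\C .
\end{equation}
We denote by $\CZ=\{Du=0\}$ the critical set. Outside $\CZ$ the system is strongly elliptic with smooth coefficients, and $u$ is $C^\infty$ by Schauder theory. More precisely, if $M^{-1}\leq|Du|\leq M$ in $B_1$, then each derivative of $u$ is bounded in $B_{1/2}$ in terms of its order, $p$ and $M$.

We also use the maximum principle: if $u$ is a solution near a closed disc $\overline B$, then
\begin{equation}\label{max}
\max_{\overline B}|u-\xi|=\max_{\partial B}|u-\xi|\qquad\forall\xi\in\C.
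\end{equation}
Indeed, let $M$ be the right-hand side. Testing (\ref{E}) in $B$ with $(|u-\xi|-M)_+(u-\xi)$ gives $Du=0$ where $|u-\xi|>M$. Hence $(|u-\xi|-M)_+$ is constant, and therefore zero.

\subsection{Reduction to a system for the dilatation}

Complex forms of (\ref{E}) appear in \cite{Ad} and \cite{IKO}; the following one suits our purpose. In $\Omega\setminus\CZ$ we set
$$w=|Du|^{p-2},\qquad\sigma=\tfrac12\log\left(\tfrac12|Du|^p\right),\qquad\kappa=\frac{p-2}{p},\qquad k=|\kappa|,\qquad\nu=1-k>0,$$
and we put $\sigma=-\infty$ on $\CZ$. Any complex linear combination $\phi$ of $u^1$ and $u^2$ satisfies $(w\phi_z)_{\bar z}+(w\phi_{\bar z})_z=0$. Since $\frac12(\log w)_z=\kappa\sigma_z$, this means
\begin{equation}\label{vek}
(\sqrt w\,\phi_z)_{\bar z}=-\kappa\,\sigma_z\sqrt w\,\phi_{\bar z}\qquad\text{in }\Omega\setminus\CZ .
\end{equation}

{\it In the rest of this section we assume $J\geq0$}. Then $u_z\neq0$ in $\Omega\setminus\CZ$, and the dilatation (\ref{dil}) is smooth there, with
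$$r:=|\omega|\leq1 .$$
Let $A=\sqrt w\,u_z$ and $\chi=-\kappa\sigma_z\bar A/A$. Applying (\ref{vek}) to $u$ and to $\bar u$, we get $A_{\bar z}=\bar\omega\chi A$ and $(\omega A)_{\bar z}=\chi A$. Thus
\begin{equation}\label{sys}
\frac{A_{\bar z}}{A}=\bar\omega\chi,\qquad\omega_{\bar z}=(1-r^2)\chi,\qquad|\chi|=k|\sigma_z|,\qquad\log|A|=\sigma-\tfrac12\log(1+r^2).
\end{equation}
Let $\varphi$ be a local determination of $\arg A=\arg u_z$. The real $1$-forms
$$d\varphi,\qquad\beta=\frac{\im(\bar\omega\,d\omega)}{1+r^2},\qquad\vartheta=d\varphi+\beta$$
are well defined and smooth in $\Omega\setminus\CZ$, and $|\beta|\leq r|D\omega|$. We identify a $2$-form with its coefficient with respect to $dx_1\wedge dx_2$, and we define
\begin{equation}\label{Q}
t=H(r)=\int_0^r\frac{d\rho}{1-k\rho^2},\qquad Q_1=d\sigma\wedge\vartheta,\qquad Q_0=d\sigma\wedge d\varphi+dt\wedge\beta ,
\end{equation}
with $dt\wedge\beta=0$ at the zeros of $\omega$. Finally we put $\CE=|\nabla\sigma|^2+r|D\omega|^2$.

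\begin{lemma}\label{alg}
In $\Omega\setminus\CZ$ there holds
\begin{equation}\label{pos}
|\vartheta|\leq2|\nabla\sigma|,\qquad Q_1\geq\nu|\nabla\sigma|^2,\qquad Q_0\geq c\,\CE .
\end{equation}
\end{lemma}

\Proof For a real $1$-form $\gamma=\gamma_1dx_1+\gamma_2dx_2$ we write $\gamma_z=(\gamma_1-i\gamma_2)/2$. Then
\begin{equation}\label{wedge}
|\gamma|=2|\gamma_z|,\qquad d\sigma\wedge\gamma=4\re\left(\overline{\sigma_z}\,i\gamma_z\right).
\end{equation}
The conjugate of the first equation in (\ref{sys}) is $(\log|A|)_z-i\varphi_z=\omega\bar\chi$. Using the other equations, we find
$$i\varphi_z=\sigma_z-\frac{(3+r^2)\,\omega\bar\chi+\bar\omega\omega_z}{2(1+r^2)},\qquad i\beta_z=\frac{\bar\omega\omega_z-(1-r^2)\,\omega\bar\chi}{2(1+r^2)} .$$
Hence $i\vartheta_z=\sigma_z-2\omega\bar\chi/(1+r^2)$. The last term has modulus at most $k|\sigma_z|$, and the first two inequalities follow.

For the third one, put
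$$X=|\sigma_z|,\quad Y=|\omega_z|,\quad b=\frac r{1+r^2}\leq\frac12,\quad m=k(1-r^2),\quad\mu=1-kr^2 .$$
Then $|\omega_{\bar z}|=mX$, $\mu-m=\nu$ and $\nu\leq\mu\leq1$. Since $k(3+r^2)=4k-m$, (\ref{wedge}) gives
$$d\sigma\wedge d\varphi\geq4X^2-2b(4k-m)X^2-2bXY\geq4\nu X^2+2bX(mX-Y).$$
Where $\omega=re^{i\psi}\neq0$, we have $\beta=br\,d\psi$, and $r\,dr\wedge d\psi$ is the Jacobian of $\omega$. Thus
$$dt\wedge\beta=\frac b\mu\left(Y^2-m^2X^2\right),$$
and this holds also where $\omega=0$. Adding the two relations, we obtain
$$Q_0\geq4\nu X^2+\frac b\mu\left((Y-\mu X)^2-\nu^2X^2\right)\geq3\nu X^2+b\,(Y-\mu X)^2 .$$
Since $\CE=4X^2+2r(Y^2+m^2X^2)$ and $r\leq2b$, the last inequality of (\ref{pos}) follows.\qeda

\subsection{Construction of exact forms}

The form $Q_0$ is closed in $\Omega\setminus\CZ$, but we have no information on its integrability near $\CZ$. We therefore cut it off at a level of $\sigma$, and we use $Q_1$ to keep it closed and nonnegative.

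Define the nondecreasing function $f$ on $(-\infty,H(1)]$ by $f(H(r))=r^2/(1+r^2)$ for $0\leq r\leq1$ and $f=0$ on $(-\infty,0]$. Let $F$ be its primitive which vanishes at $0$. For $s\geq0$ and $0<t\leq H(1)$ we set
$$\theta(s,t)=\frac{f(t-s)}{f(t)}\in[0,1],\qquad N(s,t)=\int_0^s\theta(\tau,t)\,d\tau=\frac{F(t)-F(t-s)}{f(t)},$$
and $\theta(s,0)=N(s,0)=0$. Then $0\leq N\leq\min\{s,t\}$, $N_s=\theta$ and $N_t=1-\theta-Nf'/f$. If $t=H(r)$, we have $t\leq r/\nu$ and $f'(t)/f(t)\leq2/r$. Therefore $N$ is Lipschitz continuous.

For $\ell\in\mathbb R$ we define
\begin{equation}\label{alpha}
s=(\sigma-\ell)_+,\qquad\alpha_\ell=s\,d\varphi+N(s,t)\,\beta .
\end{equation}
Since $Du$ is continuous, $s$ vanishes in a neighbourhood of $\CZ$. Thus $\alpha_\ell$, extended by $0$ on $\CZ$, is a locally Lipschitz $1$-form in the whole of $\Omega$.

\begin{lemma}\label{form}
There holds $d\alpha_\ell\geq0$ a.e. in $\Omega$, and $d\alpha_\ell\geq c\,\CE$ a.e. in $\{\sigma>\ell+H(1)\}$. Moreover, for any $\eta\in C_c^\infty(\Omega)$,
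\begin{equation}\label{cacc}
\int_\Omega\eta^2|\nabla(\sigma-\ell)_+|^2\,dx\leq C\int_\Omega(\sigma-\ell)_+^2|\nabla\eta|^2\,dx .
\end{equation}
\end{lemma}

\Proof On the set $\{s=0\}$ we have $\alpha_\ell=0$, hence $d\alpha_\ell=0$ a.e. Where $s>0$ and $\omega=re^{i\psi}\neq0$, we have $\beta=f(t)\,d\psi$ and $\alpha_\ell=s\,d\varphi+(F(t)-F(t-s))\,d\psi$. Therefore, with $\theta=\theta(s,t)$,
\begin{equation}\label{conv}
d\alpha_\ell=d\sigma\wedge d\varphi+\theta\,d\sigma\wedge\beta+(1-\theta)\,dt\wedge\beta=\theta\,Q_1+(1-\theta)\,Q_0 .
\end{equation}
Where $s>0$ and $\omega=0$, both $N$ and $\beta$ vanish, and (\ref{conv}) is still valid a.e. By Lemma \ref{alg},
\begin{equation}\label{low}
d\alpha_\ell\geq c\left(|\nabla\sigma|^2+(1-\theta)\,r|D\omega|^2\right)\qquad\text{a.e. in }\{s>0\}.
\end{equation}
As $\theta=0$ for $s\geq H(1)$, the first two assertions follow.

Next we write $\alpha_\ell=s\vartheta-(s-N)\beta$. Since $\theta$ is nonincreasing in its first variable, $0\leq s-N\leq s(1-\theta)$. Hence, by (\ref{pos}) and (\ref{low}),
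$$|\alpha_\ell|\leq s\left(2|\nabla\sigma|+(1-\theta)\,r|D\omega|\right)\leq Cs\,(d\alpha_\ell)^{1/2}.$$
Stokes' formula gives
$$\int_\Omega\eta^2d\alpha_\ell=-2\int_\Omega\eta\,d\eta\wedge\alpha_\ell\leq C\left(\int_\Omega\eta^2d\alpha_\ell\right)^{1/2}\left(\int_\Omega s^2|\nabla\eta|^2dx\right)^{1/2},$$
and (\ref{cacc}) follows from (\ref{low}).\qeda

\section{Critical points}

\subsection{An argument principle}

\begin{proposition}\label{arg}
Let $u$ be a non-constant solution of (\ref{E}) in a domain $\Omega$, with $J\geq0$. Assume that, for any closed disc $\overline B\subset\Omega$ such that $\partial B\cap\CZ=\emptyset$, the winding number of $u_z$ along $\partial B$ is zero. Then $\CZ=\emptyset$.
\end{proposition}

\Proof Suppose $\CZ\neq\emptyset$. Since $\CZ\neq\Omega$, there exists $a\in\Omega\cap\partial\CZ$. All the discs in this proof are centered at $a$, and we fix $R$ such that $\overline B_{2R}\subset\Omega$.\smallskip

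\noindent{\it Step 1. Almost every circle avoids $\CZ$.} The functions $v_j=j^{-1}(\sigma+j)_+$, $j\geq1$, are locally Lipschitz and uniformly bounded in $B_{2R}$, and they converge at every point to the characteristic function of $\Omega\setminus\CZ$. By (\ref{cacc}) they are bounded in $W^{1,2}(B_R)$. By Fatou's lemma, for almost every $\rho\in(0,R)$ a subsequence is bounded in $W^{1,2}(\partial B_\rho)$, hence equicontinuous on $\partial B_\rho$. The characteristic function is then continuous on this circle, which is therefore either contained in $\CZ$ or disjoint from it. In the first case $u$ would be constant on $\partial B_\rho$, hence in $B_\rho$ by (\ref{max}), and $a$ would be interior to $\CZ$. Thus $\partial B_\rho\cap\CZ=\emptyset$ for almost every $\rho\in(0,R)$.\smallskip

\noindent{\it Step 2. Decay of the energy.} Take such a $\rho$, and $\ell$ so negative that $\sigma>\ell+H(1)$ on $\partial B_\rho$. On this circle
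$$\alpha_\ell=(\sigma-\ell)\,d\varphi+\im\left(g(\zeta)\,d\zeta\right),\qquad\text{where }\ \zeta=r^{1/2}\omega,\quad g(\zeta)=\frac{F(H(r))}{r^3}\,\bar\zeta .$$
The function $\zeta$ is $C^1$ in $\Omega\setminus\CZ$, with $|D\zeta|^2\leq C\CE$. Since
$$F(H(r))=\int_0^r\frac{\tau^2\,d\tau}{(1+\tau^2)(1-k\tau^2)},$$
the quotient $F(H(r))/r^3$ is smooth on $[0,1]$, and $g$ is Lipschitz continuous on $\overline\D$. Moreover $|d\varphi|^2\leq C\CE$ by (\ref{pos}).

The integral of $d\zeta$ along $\partial B_\rho$ is zero, and so is that of $d\varphi$ by assumption. Subtracting from $\sigma-\ell$ and from $g(\zeta)$ their values at one point of the circle, we get
$$\int_{\partial B_\rho}\alpha_\ell\leq C\left(\int_{\partial B_\rho}\CE^{1/2}\,|dz|\right)^2\leq C\rho\int_{\partial B_\rho}\CE\,|dz| .$$
We apply Stokes' formula and Lemma \ref{form}, and we let $\ell\to-\infty$. This yields
$$E(\rho):=\int_{B_\rho\setminus\CZ}\CE\,dx\leq C_1\,\rho\int_{\partial B_\rho}\CE\,|dz|<\infty\qquad\text{for a.e. }\rho\in(0,R).$$
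Therefore $E$ is finite and locally absolutely continuous on $(0,R)$, and $E\leq C_1\rho E'$ a.e. Hence $E(\rho)=O(\rho^{1/C_1})$ as $\rho\to0$.\smallskip

\noindent{\it Step 3. End of the proof.} Fix $\rho_0<R$ such that $\partial B_{\rho_0}\cap\CZ=\emptyset$. By Step 2 and the Cauchy--Schwarz inequality on dyadic annuli,
$$I=\frac1{2\pi}\int_{B_{\rho_0}\setminus\CZ}\frac{|\nabla\sigma|}{|z-a|}\,dx<\infty .$$
The function $\max\{\sigma,\ell\}$ is Lipschitz in $\overline B_{\rho_0}$ and equals $\ell$ at $a$. Integrating it along the rays from $a$, we obtain $\min_{\partial B_{\rho_0}}\sigma\leq\ell+I$ for every $\ell\in\mathbb R$, which is impossible.\qeda

\subsection{Univalent solutions and their limits}

By invariance of domain, a univalent solution is a homeomorphism onto an open set. Replacing $u$ by $\bar u$ if necessary, we can assume that it is sense-preserving, and then $J\geq0$.

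\begin{proposition}\label{lewy}
(i) The Jacobian of a univalent solution of (\ref{E}) does not vanish.\smallskip

\noindent(ii) Let $u$ be a locally uniform limit of univalent solutions in a domain $\Omega$. Then either $u$ is constant, or $Du$ does not vanish in $\Omega$.
\end{proposition}

\Proof (i) Assume that $u$ is sense-preserving. We first show, by Lewy's argument \cite{Le}, that $J>0$ outside $\CZ$. If $a\notin\CZ$ and $J(a)=0$, there is a unit vector $e$ such that $\phi=e\cdot(u-u(a))$ has a critical point at $a$. Near $a$ this function solves the equation $\Delta\phi+\nabla\log w\cdot\nabla\phi=0$, whose coefficients are smooth. It is not identically zero there, since $u$ is open. By the theorem of Hartman and Wintner \cite{HW}, its zero set near $a$ consists of $2n\geq4$ arcs issued from $a$. This is impossible, because $u$ maps this set injectively into a line.

Now let $\overline B_\rho(a)\subset\Omega$ be a closed disc whose boundary avoids $\CZ$. The image of this boundary is a regular, positively oriented Jordan curve. By the theorem of turning tangents, its tangent vector
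$$i\left((z-a)\,u_z-\overline{(z-a)}\,u_{\bar z}\right)$$
has winding number $1$. Since $|u_{\bar z}|<|u_z|$ on the circle, the same is true of $(z-a)u_z$. Hence $u_z$ has winding number $0$, and $\CZ=\emptyset$ by Proposition \ref{arg}.\smallskip

(ii) Let $u_j\to u$. Up to a subsequence and a conjugation, all the $u_j$ are sense-preserving. By (\ref{reg}) the convergence holds in $C^1_{loc}(\Omega)$, so that $u$ is a solution with $J\geq0$. By (i), $(u_j)_z$ has no zero, and thus it has winding number $0$ along the boundary of any closed disc in $\Omega$. This property passes to $u_z$ along the circles which avoid $\CZ$, and Proposition \ref{arg} applies if $u$ is not constant.\qeda

As a consequence, smallness of the differential propagates along paths.

\begin{lemma}\label{prop}
For any $\delta,L,\varepsilon>0$ there exists $\tau=\tau(p,\delta,L,\varepsilon)>0$ with the following property. Let $u$ be a univalent solution in $\Omega$, and let $\gamma$ be a path of length at most $L$ issued from $a$. Assume that, for every $z\in\gamma$, $B_\delta(z)\subset\Omega$ and $|u|\leq1$ in $B_\delta(z)$. If $|Du(a)|\leq\tau$, then $|Du|\leq\varepsilon$ on $\gamma$.
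\end{lemma}

\Proof It is enough to treat $L=\delta/2$ and to iterate. If the assertion fails for this $L$, there are univalent solutions $u_j$ in $B_\delta(0)$ such that $|u_j|\leq1$, $Du_j(0)\to0$ and $\max_{\overline B_{\delta/2}}|Du_j|>\varepsilon$. By (\ref{reg}) a subsequence converges in $C^1_{loc}(B_\delta)$. The limit is not constant and has a critical point at $0$, which contradicts Proposition \ref{lewy}-(ii).\qeda

\section{The lower bound for the differential}

Theorems 2 and 3 both rest on the next result.

\begin{proposition}\label{main}
Let $u$ be a univalent solution of (\ref{E}) in a simply connected domain $\Omega$, and let $a\in\Omega$, $\varrho>0$, $R>0$. Assume that\smallskip

\noindent(i) the set $\{z\in\Omega:|z-a|\leq2\varrho,\ |u(z)-u(a)|\leq R\}$ is compact;\smallskip

\noindent(ii) $B_\varrho(a)$ is the largest open disc centered at $a$ and contained in $\{z\in\Omega:|u(z)-u(a)|<R\}$.\smallskip

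\noindent Then $R\leq C\varrho\,|Du(a)|$.
\end{proposition}

\Proof Using similarities, we can assume that $a=1$, $u(1)=0$, $\varrho=R=1$, and that the open set
$$D=\{z\in\Omega:|z-1|<2,\ |u(z)|<1\}$$
satisfies $B_1(1)\subset D$ and $0\in\partial D$. We have to bound $|Du(1)|$ from below.

By (i), $\overline D\subset\Omega$. Since $\D\subset B_2(1)$, there holds $|u|=1$ on $\partial D\cap\D$. Furthermore,
\begin{equation}\label{circ}
\text{a circle in $\D$ which surrounds a point of $\partial D$ is not contained in $D$.}
\end{equation}
Otherwise the disc that it bounds would lie in the simply connected domain $\Omega$, and (\ref{max}) would give $|u|<1$ at that point.\smallskip

\noindent{\it Step 1. Choice of a crosscut.} The points $\rho e^{i\theta}$ with $0<\rho<1$ and $|\theta|\leq\pi/3$ belong to $B_1(1)$. By (\ref{circ}), for each $\rho\in[1/4,1/2]$ there is therefore a first angle $\theta_\rho\in(\pi/3,5\pi/3)$ such that $\rho e^{i\theta_\rho}\in\partial D$. We put
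$$\gamma_\rho=\{\rho e^{i\theta}:0\leq\theta\leq\theta_\rho\},\qquad S=\{\rho e^{i\theta}:0<\rho<1,\ -\pi/3<\theta<0\}.$$
The sector $S$ lies in $D$, and it meets neither the real axis nor the arcs $\gamma_\rho$.

Let $h=1/480$, and choose $60$ pairwise disjoint intervals $I_j=[\rho_j,\rho_j+h]$ in $[1/4,1/2]$. The simple arcs
$$\Gamma_j=\gamma_{\rho_j}\cup I_j\cup\gamma_{\rho_j+h}$$
are pairwise disjoint, and they lie in $D$ except for their end points. Since $u$ is injective, the $u(\Gamma_j)$ are pairwise disjoint crosscuts of $\D$. Each of them divides $\D$ into two Jordan domains, and we denote by $\Delta_j$ the one which does not contain the connected set $u(S)$.

For $j\neq l$, the set $u(S)\cup u(\Gamma_j\cap D)$ is connected and does not meet $u(\Gamma_l)$, so it does not meet $\Delta_l$. Exchanging $j$ and $l$, we see that $u(\Gamma_l)$ does not meet $\Delta_j$. Then $u(S)\cup u(\Gamma_j\cap D)\cup\Delta_j$ is also connected and disjoint from $u(\Gamma_l)$, and consequently $\Delta_j\cap\Delta_l=\emptyset$. It follows that the arcs $\partial\Delta_j\cap\partial\D$ have disjoint interiors, and one of them has length at most $2\pi/60<1/8$.

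We fix the corresponding index and drop it from the notation. Let $\xi\in\partial\Delta\cap\partial\D$, and
$$W=D\cap u^{-1}(\Delta).$$
If $z\in\partial W\cap\D$, then $u(z)\in\partial\Delta$. Using injectivity again, we get
\begin{equation}\label{bdW}
\partial W\cap\D\subset\Gamma\cup\{|u-\xi|\leq1/8\}.
\end{equation}
Any connected subset of $D\setminus\Gamma$ which meets $W$ is contained in $W$.

Let $\rho$ be interior to $I$. A small disc centered at $\rho$ is divided by $\Gamma$ into two half-discs, and the lower one is contained in $S$. Since $u$ is open and $u(\rho)\in\partial\Delta$, the upper one meets $W$, and so it lies in $W$. Therefore $\gamma_\rho$, without its end points, is contained in $W$.\smallskip

\noindent{\it Step 2. An upper bound for the energy.} Let $I'$ be the middle third of $I$. We take a smooth function $\eta$, $0\leq\eta\leq1$, with compact support in $\{z:|z|\in{\rm int}\,I\}\setminus I$, such that
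$$\eta=1\quad\text{on }\ \{z:|z|\in I',\ \dist(z,I)\geq1/8\},$$
and such that $|\nabla\eta|$ is bounded by an absolute constant. Its support does not meet $\Gamma$. Let $\Theta$ be a smooth nondecreasing function, equal to $0$ on $[0,1/4]$ and to $1$ on $[1/2,\infty)$.

By (\ref{bdW}), the restriction of $\eta^p\,\Theta(|u-\xi|)\,(u-\xi)$ to $W$ has compact support in $W$. We use it as a test function in (\ref{E}). The term which contains $\Theta'$ is nonnegative, and $|u-\xi|\leq2$ in $W$. Hence
$$\int_W\eta^p\,\Theta\,|Du|^p\,dx\leq2p\int_W\eta^{p-1}\Theta\,|Du|^{p-1}|\nabla\eta|\,dx .$$
Since $\Theta(|u-\xi|)=1$ where $|u|\leq1/2$, H\"older's inequality gives
\begin{equation}\label{up}
\int_{W'}|Du|^p\,dx\leq C,\qquad\text{where }\ W'=W\cap\{\eta=1\}\cap\{|u|\leq1/2\}.
\end{equation}

\noindent{\it Step 3. A lower bound for the energy.} Let $0<\delta<h/100$, and assume that
\begin{equation}\label{small}
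|Du(1)|\leq\tau(p,\delta,4,1/16),
\end{equation}
where $\tau$ is given by Lemma \ref{prop}. Take $\rho$ such that $[\rho-2\delta,\rho+2\delta]\subset I'$. The segment $[1/4,1]$ is at distance at least $1/4$ from $\partial D$. Hence there is a first point $y_\rho$ of $\gamma_\rho$ at distance $\delta$ from $\partial D$, and $\dist(y_\rho,I)\geq1/4-\delta$.

The path which goes from $1$ to $\rho$ along the real axis, and then to $y_\rho$ along $\gamma_\rho$, has length less than $4$. It stays in $D$, at distance at least $\delta$ from $\partial D$. By Lemma \ref{prop}, $|Du|\leq1/16$ on this path, and therefore $|u|\leq1/4$ on it.

For $\delta<s<2\delta$, the circle $\partial B_s(y_\rho)$ lies in $\{\eta=1\}$, and in particular it does not meet $\Gamma$. It crosses $\gamma_\rho$ between $\rho$ and $y_\rho$, at a point of $W$ where $|u|\leq1/4$. By (\ref{circ}) it also meets $\partial D$, where $|u|=1$. Thus it contains an arc in $W'$ along which $|u|$ goes from $1/4$ to $1/2$. By H\"older's inequality,
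$$\int_{\partial B_s(y_\rho)\cap W'}|Du|^p\,|dz|\geq4^{-p}(4\pi\delta)^{1-p},$$
and integration in $s$ gives
$$\int_{B_{2\delta}(y_\rho)\cap W'}|Du|^p\,dx\geq c\,\delta^{2-p}.$$
We can choose at least $h/(24\delta)$ admissible values of $\rho$ with mutual distances at least $4\delta$. Since $|y_\rho|=\rho$, the corresponding discs are disjoint. Therefore
\begin{equation}\label{down}
\int_{W'}|Du|^p\,dx\geq c\,\delta^{1-p}.
\end{equation}
As $p>1$, (\ref{up}) and (\ref{down}) are incompatible for some $\delta=\delta(p)$. For this value (\ref{small}) is false, and the proposition is proved.\qeda

\section{Distortion and rigidity}

\subsection{The estimate of the second derivatives}

\noindent{\it Proof of Theorem 2.} By Proposition \ref{lewy}, $u$ is a $C^\infty$ diffeomorphism. Let $B_d(a)\subset\Omega$, with $d<\infty$. It is enough to prove that $|Du(a)^{-1}D^2u(a)|\leq C/d$.\smallskip

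\noindent{\it Step 1. A Harnack inequality for $|Du|$.} We apply Proposition \ref{main} to the restriction of $u$ to $B_d(a)$, with
$$\varrho=d/3,\qquad R=\max_{\overline B_\varrho(a)}|u-u(a)| .$$
Assumption (i) is clear. Assumption (ii) holds because $u$ is open, so that this maximum is attained only on the boundary. Thus $R\leq Cd\,|Du(a)|$, and by (\ref{reg}),
\begin{equation}\label{harn}
\sup_{B_{d/6}(a)}|Du|\leq C\,|Du(a)| .
\end{equation}
For $z\in B_{d/10}(a)$ we can also apply (\ref{harn}) in $B_{9d/10}(z)$, and this gives $|Du(a)|\leq C|Du(z)|$.

We normalize $d=1$ and $|Du(a)|=1$. Then $C^{-1}\leq|Du|\leq C$ in $B_{1/10}(a)$. Consequently the derivatives of $u$ and of $\sigma$, of orders $1$ to $4$, are bounded by $C$ in $B_{1/20}(a)$.\smallskip

\noindent{\it Step 2. The smaller component.} After a rotation of the target, which does not change $Du^{-1}D^2u$, we can assume that $\nabla u^1(a)$ and $\nabla u^2(a)$ are orthogonal and that $|\nabla u^1(a)|\geq|\nabla u^2(a)|$. Then
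\begin{equation}\label{split}
Du(a)^{-1}D^2u(a)=\sum_{j=1}^2\frac{\nabla u^j(a)}{|\nabla u^j(a)|^2}\otimes D^2u^j(a).
\end{equation}
By Step 1, $|\nabla u^1|\geq1/2$ in a disc $B_c(a)$, and the first term of the sum is bounded by $C$. In this disc we set
$$q=\frac{u^2_z}{u^1_z},\qquad v=\im q=-\frac{J}{|\nabla u^1|^2}.$$
The function $v$ has a constant sign. Applying (\ref{vek}) to the real functions $u^1$ and $u^2$, we get
\begin{equation}\label{q}
q_{\bar z}=Kv,\qquad\text{where }\ K=2i\kappa\,\sigma_z\,\overline{u^1_z}/u^1_z .
\end{equation}
Hence $\Delta v=4\im\,(Kv)_z$. This is a linear equation whose lower order coefficients are bounded by $C$ in $C^1(B_c(a))$. Harnack's inequality and the interior gradient estimate \cite{GT} give $|\nabla v(a)|\leq C|v(a)|$. By (\ref{q}), $(\re q)_{\bar z}=Kv-iv_{\bar z}$, so that $|Dq(a)|\leq C|q(a)|$. Differentiating the identity $u^2_z=q\,u^1_z$, we find
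$$|D^2u^2(a)|\leq C\,|q(a)|\leq C\,|\nabla u^2(a)| .$$
Thus the second term in (\ref{split}) is also bounded by $C$.\qeda

\noindent{\it Proof of Corollary 1.} By (\ref{bieb}), the gradients of $\log|Du|$ and of $\log|J|$ are bounded by $C/(1-|z|)$. We integrate along the radius.\qeda

\Remark The constant in (\ref{bieb}) cannot be independent of $p$. In polar coordinates, the separable mapping $u=\rho^\lambda e^{i\theta}$ solves (\ref{E}) in $\C\setminus\{0\}$ if and only if $(\lambda-1)((p-1)\lambda+1)=0$. For $\lambda=-1/(p-1)$ it is a homeomorphism of the punctured plane onto itself, and $u_{\rho\rho}=(\lambda-1)u_\rho/\rho$. Therefore $C(p)\geq p/(p-1)$.

\subsection{The size of the image}

\noindent{\it Proof of Theorem 3.} Let $a\in\Omega$ and $d=d(a)$.\smallskip

(i) {\it The lower bound.} The mapping $U=Du(a)^{-1}(u-u(a))$ satisfies $U(a)=0$ and $DU(a)=Id$. Since $DU^{-1}D^2U=Du^{-1}D^2u$, we have $|D^2U|\leq Cd^{-1}|DU|$ in $B_{d/2}(a)$ by (\ref{bieb}). By Gronwall's lemma, $|DU-Id|\leq1/2$ in a disc $\overline B_{cd}(a)$. Then $U(B_{cd}(a))\supset B_{cd/2}(0)$, which means that $u(\Omega)$ contains the ellipse $u(a)+Du(a)B_{cd/2}(0)$. This gives the first inequality in (\ref{cover}).\smallskip

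(ii) {\it The upper bound.} Let $R>0$ be such that $B_{2R}(u(a))\subset u(\Omega)$. Since $u$ is a homeomorphism, the domain $\Omega'=u^{-1}(B_{2R}(u(a)))$ is simply connected, and $u^{-1}(\overline B_R(u(a)))$ is a compact subset of it. Let $\varrho$ be the radius of the largest open disc centered at $a$ and contained in $u^{-1}(B_R(u(a)))$. Then $\varrho\leq d$, and Proposition \ref{main}, applied in $\Omega'$, gives $R\leq Cd\,|Du(a)|$. Taking the supremum over the admissible values of $R$, we obtain the second inequality in (\ref{cover}).\qeda

\subsection{The Bernstein property}

\noindent{\it Proof of Theorem 1.} If $\Omega\neq\C$, then $d^*$ is finite by Theorem 3, that is, $u(\Omega)\neq\C$. Under either assumption of the theorem we therefore have $\Omega=\C$. Then $D^2u=0$ by Theorem 2. Thus $u$ is affine, and since it is injective, it is onto.\qeda

\Remark By (\ref{exp}), injectivity cannot be replaced by the condition $J>0$. By the preceding remark, the plane cannot be replaced by the punctured plane.

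\end{document}
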